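\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}_0}
\newcommand{\del}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\calD}{\mathcal D}
\newcommand{\calE}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calN}{\mathcal N}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calW}{\mathcal W}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fp}[1]{\underset{#1}{\mathrm{f.p.}}\,}

\title{The heat trace anomaly on polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega_0$ be a polyhedron in $\RR^n$, and let $\Omega_\e$ be obtained by smoothing its faces of all dimensions self-similarly at scale $\e$. We prove that the heat trace of $\Omega_\e$ is polyhomogeneous on the parabolic blowup of the $(t,\e)$ quadrant. Up to an exponentially small error it is a sum of $n+1$ terms, whose coefficients are functions of $t/\e^2$ interpolating between the smooth and the polyhedral heat invariants. This solves a problem posed by Mazzeo and Rowlett, who treated polygons. The result holds for Dirichlet conditions and, when the local models are connected, for Neumann conditions. We also show that it fails for curved edges of variable angle.
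\end{abstract}

\section{Introduction}
Let $\Omega\subset\RR^n$, $n\ge2$, be a bounded open set, and let $H^\Omega(t,z,z')$ be its Dirichlet or Neumann heat kernel. If $\del\Omega$ is smooth, then
\begin{equation}\label{eq:classical}
\Tr H^\Omega\sim\sum_{j=0}^\infty a_j\,t^{(j-n)/2},\qquad t\searrow0,
\end{equation}
where the $a_j$ are integrals of local invariants. For a polyhedron the series stops at $j=n$, and $a_j$ is a sum over the faces of codimension $j$ \cite{Fe,Ch}. The two sets of coefficients do not match when a polyhedron is approximated by smooth domains. In the plane, a corner of angle $\alpha$ contributes $(\pi^2-\alpha^2)/24\pi\alpha$ to $a_2$, while a rounded corner contributes $(\pi-\alpha)/12\pi$ \cite{K,MS,BS}.

Mazzeo and Rowlett \cite{MR} explained this anomaly by rounding the corners of a polygon at scale $\e$ and studying
\[
G(t,\e)=\Tr H^{\Omega_\e}
\]
on the parabolic blowup $Q_0$ of the quadrant $Q=\{t\ge0,\ 0\le\e<\e_0\}$. The space $Q_0$ has side faces L and R, lying over $t=0$ and $\e=0$, and a front face F. Coordinates are $(\tau,\e)$ with $\tau=t/\e^2$ away from R, and $(t,\eta)$ with $\eta=\e/\sqrt t$ away from L. Their theorem states that $G$ is polyhomogeneous on $Q_0$, and that one of its coefficients on F interpolates between the two values of $a_2$. In \cite[\S5]{MR} they ask for an analogue for Euclidean polyhedra in any dimension, and more generally for the resolutions of iterated edge spaces introduced in \cite{evian}. We prove the analogue for polyhedra, and show that there is none for general edges.

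We now describe the smoothing. A \emph{polyhedron} $\Omega_0$ is the interior of a finite union of closed $n$-simplices. It need not be convex or Lipschitz. Fix a locally finite triangulation of $\RR^n$ with $\overline{\Omega_0}$ as a subcomplex. Let $\beta_v$ be the piecewise linear function equal to $1$ at the vertex $v$ and to $0$ at the other vertices. A family of smoothly bounded open sets $\Omega_\e$, $0<\e<\e_0$, is a \emph{self-similar smoothing} of $\Omega_0$ if, for some $K$,
\begin{itemize}
\item[(i)] $\Omega_\e$ coincides with $\Omega_0$ at distance greater than $K\e$ from $\del\Omega_0$;
\item[(ii)] for each vertex $v$ there is a set $Z_v\subset\RR^n$ such that $\Omega_\e$ coincides with $v+\e Z_v$ in $\{\beta_v>K\e\}$.
\end{itemize}
Every polyhedron has such smoothings. For example, mollify its characteristic function at scale $\e$ and take the set where the result exceeds a fixed generic number in $(0,1)$. The self-similar roundings of polygons in \cite[\S3]{MR} are also of this kind. We decrease $\e_0$ whenever convenient.

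Let $\sigma\subset\overline{\Omega_0}$ be a simplex of codimension $m$. Near an interior point of $\sigma$, the polyhedron is the product of $\sigma$ with a cone $S_\sigma\subset\RR^m$. Condition (ii) forces $\Omega_\e$ to be the product of $\sigma$ with $\e Z_\sigma$ there, for a fixed \emph{model} $Z_\sigma\subset\RR^m$. Put
\[
\calN_\sigma=\Big\{\sqrt{\mu+(m/2-1)^2}\Big\}\qquad(m\ge2),
\]
where $\mu$ runs over the Dirichlet or Neumann eigenvalues of the spherical cross-section of $S_\sigma$. Put $\calN_\sigma=\{1/2\}$ if $m=1$ and $\calN_\sigma=\{0\}$ if $m=0$. Let $\calE$ be the additive semigroup generated by all sums $\nu+\nu'$ with $\nu,\nu'$ in the same $\calN_\sigma$. It is a locally finite subset of $[0,\infty)$ containing $\NN$.

\begin{theorem}\label{th:blowup}
Let $\Omega_\e$ be a self-similar smoothing of a polyhedron in $\RR^n$. Impose Dirichlet conditions, or impose Neumann conditions and assume that every $S_\sigma$ and $Z_\sigma$ is connected. Then the lift of $G$ to $Q_0$ is polyhomogeneous. More precisely,
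\begin{equation}\label{eq:main}
G(t,\e)=\sum_{j=0}^n c_j(t/\e^2)\,t^{(j-n)/2}+\calR(t,\e),
\end{equation}
where each $c_j(\tau)$ is smooth on $(0,\infty)$ and polyhomogeneous at $0$ and $\infty$. The remainder is polyhomogeneous on $Q$, vanishes to infinite order at $t=0$, and is $\calO(e^{-c/t})$ uniformly in $\e$. The exponents of $\eta=\tau^{-1/2}$ in $c_j$ as $\tau\to\infty$, and those of $\e$ in $\calR$, belong to $\calE$.
\end{theorem}

In particular, the expansion at F has only $n+1$ terms. They account for the anomaly in every coefficient. Write $a_j(\e)$, $\e\ge0$, for the heat coefficients of $\Omega_\e$, and f.p.\ for the constant term of an expansion.

\begin{theorem}\label{th:fp}
Under the same hypotheses there are numbers $a_{ij}$ such that
\[
a_i(\e)=\sum_{j=0}^n a_{ij}\,\e^{j-i}\quad(\e>0),\qquad
c_j(\tau)\sim\sum_{i=0}^\infty a_{ij}\,\tau^{(i-j)/2}\quad(\tau\searrow0).
\]
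For $0\le j\le n$,
\[
\fp{\tau=0}c_j(\tau)=\fp{\e=0}a_j(\e),\qquad \lim_{\tau\to\infty}c_j(\tau)=a_j(0).
\]
The coefficient of $\e^0$ at $\mathrm F$ is a renormalized heat trace of the vertex models:
\[
c_n(\tau)=\fp{\e=0}\sum_v\int_{Z_v\cap\,\e^{-1}(D_v-v)}H^{Z_v}(\tau,w,w)\,dw,
\]
where $D_v$ is the set on which $\beta_v\ge\beta_{v'}$ for all $v'$.
\end{theorem}

Formula \eqref{eq:cj} below expresses all the $c_j$ by absolutely convergent integrals. Our last result shows that it matters that the angles of a polyhedron are constant along its faces.

\begin{theorem}\label{th:curved}
There is a domain in $\RR^3$, singular only along one smooth closed edge, with a smoothing that is self-similar in each normal plane, whose Dirichlet heat trace has no polyhomogeneous expansion as $\e\searrow0$ for any $t>0$.
\end{theorem}

\begin{remark}
Two statements of \cite{MR} need adjusting even in the plane. The exponents at $\mathrm R$ need not be integers: rounding a regular pentagon changes the Dirichlet trace at order $\e^{10/3}$ (Proposition \ref{pr:two}). Also, $c_2(\tau)$ contains the terms $\tau^{-1}$ and $\tau^{-1/2}$ when rounding the corners changes the area and the perimeter. Its value at $\tau=0$ must then be read as a finite part.
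\end{remark}

The closest result since \cite{MR} is that of Sher \cite{Sh}, who proved polyhomogeneity on $Q_0$ for closed manifolds of any dimension developing an isolated conic point. Related degenerations with a single singular stratum are studied in \cite{GS,ARS,LV}, and trace expansions on a fixed stratified space in \cite{HLV}. For recent work on polygons see \cite{MaR,Mar}. The new difficulty for polyhedra is that singular strata of all dimensions meet. The models are then not asymptotically conic, and the low energy resolvent theory used in \cite{Sh} does not apply to them.

We use instead the method of compound expansions of Maz'ya, Nazarov and Plamenevskij \cite{MNP}, which has been applied to self-similar perturbations of plane corners in \cite{DTV,CDDM}. We run it by induction on the codimension, in the language of Melrose's polyhomogeneous functions \cite{Me}. A finite rank perturbation then reduces the trace to matrix elements of the resolvent, so that no Schwartz kernel has to be constructed.

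Section 2 collects preliminary material, and \S3 contains the inductive construction. Theorems \ref{th:blowup} and \ref{th:fp} are proved in \S4. The two boundary conditions are treated together, except for two estimates whose Neumann versions are proved in \S5. Theorem \ref{th:curved} is proved in \S6.

\section{Preliminaries}
The constant $K$ depends only on the family and will be increased finitely many times. The constants $C,c>0$ vary from line to line. We take $t\le1$; any bounded interval is handled in the same way. We write $\calD(Y)$ for $H^1_0(Y)$ or $H^1(Y)$, according to the boundary condition. The subscript `loc' refers to cutoffs which are compactly supported in the ambient space. Functions are extended by zero.

\subsection{Models and dilations}
Put $T=1/\e$ and assemble the dilated domains into the \emph{total space} and its cone,
\[
Z=\{(w,T):w\in T\Omega_{1/T}\},\qquad S=\{(w,T):T>0,\ w\in T\Omega_0\}.
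\]
Statements about this $Z$ concern large $T$ only. With $e_v=(v,1)$ and $x_v=T\beta_v(w/T)$ we have $(w,T)=\sum x_ve_v$, so the triangulation becomes a simplicial fan. We identify a simplex $\sigma$ with its cone and with its set of vertices, which has $|\sigma|$ elements. Condition (ii) says:
\begin{equation}\label{eq:inv}
\text{in the region $x_v>K$, membership in $Z$ does not depend on $x_v$.}
\end{equation}
Let $y\in\RR^m$ be the component of $w-Tv$ normal to $\sigma$, for any $v\in\sigma$. In the coordinates $((x_v)_{v\in\sigma},y)$, the part of $Z$ where these $x_v$ exceed $K$ is therefore a product $(K,\infty)^\sigma\times Z_\sigma$. This defines the models.

The cones containing $\sigma$ project to a simplicial fan in $\RR^m$, with coordinates $x_v$, $v\notin\sigma$. For this fan $Z_\sigma$ again satisfies \eqref{eq:inv}, and it agrees with $S_\sigma$ at distance greater than $K$ from $\del S_\sigma$. Its own models are the $Z_{\sigma'}$ with $\sigma'\supsetneq\sigma$.

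We therefore let $(Z,S)$ denote either the total space or a model, with its cone, and let $N$ be its dimension. A nonzero cone $\sigma\subset\overline S$ of its fan has codimension $m=N-|\sigma|$, and is a \emph{top cone} if $m=0$. On the total space, derivatives and equations are taken in $w$ on each slice $T=\text{const}$, and $\zeta\in\mathbb C\setminus\RR$ is a parameter. On a model we call the variable $w$ and put $T=\langle w\rangle=(1+|w|^2)^{1/2}$ and $\zeta=0$. We shall solve $Au=\ell$, where
\[
Au(\varphi)=\int\nabla u\cdot\nabla\varphi-\zeta T^{-2}u\varphi,\qquad
\ell(\varphi)=\int f\varphi+g\cdot\nabla\varphi,
\]
for test functions $\varphi\in\calD$ of bounded support. We write $\ell=(f,g)$, and $A_S$ for the same operator on $S$.

\begin{lemma}\label{le:poincare}
Let $Y\subset\RR^k$ be a model, its cone, or a slice of the total space or of its cone. Let $B$ be a ball of radius $\varrho\ge K$, with $\varrho\le T/K$ for slices. Put $q=2n/(n+1)$. For $u\in\calD_\loc(Y)$,
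\[
\|u-u_B\|_{L^2(B\cap Y)}\le C\varrho^{1+k/2-k/q}\|\nabla u\|_{L^q(KB\cap Y)}\le C\varrho\|\nabla u\|_{L^2(KB\cap Y)}.
\]
Here $u_B$ is the mean over $B\cap Y$, except that $u_B=0$ in the Dirichlet case if $B\not\subset Y$.
\end{lemma}

\begin{proof}
Consider Dirichlet conditions. Every point of $\del S$ lies in a closed full-dimensional cone of the fan which is disjoint from $S$. Hence, if $B$ meets $\del Y$, then $u$ vanishes on a fixed proportion of $KB$. The claim now follows from the Sobolev--Poincar\'e inequality for a ball. For Neumann conditions see \S5.
\end{proof}

\subsection{Heat kernels}
\begin{lemma}\label{le:local}
Let each of $Y_1,Y_2\subset\RR^n$ be a copy of some $\RR^{n-m}\times Z_\sigma$ or a slice $T\Omega_{1/T}$. For slices assume $\tau\le T^2$. Then $H^{Y_i}(\tau,w,w)\le C\tau^{-n/2}$. If $Y_1$ and $Y_2$ agree in $B(w,\varrho)$, then
\[
|H^{Y_1}(\tau,w,w)-H^{Y_2}(\tau,w,w)|\le C\tau^{-n/2}e^{-c\varrho^2/\tau}.
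\]
Both bounds persist after applying powers of $\tau\del_\tau$.
\end{lemma}

\begin{proof}
The first bound is domain monotonicity in the Dirichlet case; for the Neumann case see \S5. It implies that the kernel of $(1-\tau\Delta)^{-n}$ is $\calO(\tau^{-n/2})$. For the second we argue as in \cite{CGT}. Cutting off the Fourier transform, write $e^{-\tau\xi^2}=F_1(\xi)+F_2(\xi)$, with $F_1$ even, $\widehat F_1$ supported in $(-\varrho,\varrho)$, and $|F_2|\le Ce^{-c\varrho^2/\tau}(1+\tau\xi^2)^{-n}$. (Take $F_1=0$ if $\varrho^2<\tau$.) By finite propagation speed the two kernels of $F_1(\sqrt{-\Delta})$ agree at $(w,w)$. Those of $F_2(\sqrt{-\Delta})$ satisfy the stated bound. The functions $(\tau\xi^2)^ie^{-\tau\xi^2}$ are treated in the same way.
\end{proof}

\begin{lemma}\label{le:tempered}
The function $G$ is smooth for $t,\e>0$, and each of its derivatives is $\calO((t\e)^{-C})$ for some $C$.
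\end{lemma}

\begin{proof}
Let $\chi\ge0$ be smooth, equal to $0$ below $2K$ and to $1$ above $3K$. Consider the vector field $V=\sum\chi(x_v)e_v/\sum\chi(x_v)$ on the total space. Its flow preserves every cone, preserves $Z$ by \eqref{eq:inv}, and maps slices to slices since $VT=1$. On each top cone $V$ has bounded derivatives. Thus nearby slices are identified by bi-Lipschitz maps. The pulled back Dirichlet forms and measures have coefficients which are smooth in $T$ with values in $L^\infty$, uniformly in the base slice.

It follows that the pulled back resolvent $(-\Delta_{\Omega_\e}-\zeta)^{-1}:L^2\to\calD$ is smooth in $\e$. On the rays $\arg(\zeta+1)=\pm\pi/4$ its derivatives are polynomially bounded in $1/\e$ and $|\zeta|$. Since $G\le Ct^{-n/2}$, the inclusion $\calD(\Omega_\e)\to L^2$ is uniformly bounded in the Schatten class of exponent $n+1$. Now differentiate the formula
\[
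e^{t\Delta}=C_nt^{-n}\int e^{-t\zeta}(-\Delta-\zeta)^{-n-1}d\zeta
\]
in trace norm, the integral being taken over these rays.
\end{proof}

\subsection{Polyhomogeneous conormal functions}
A function on a manifold with corners is conormal if all its derivatives along vector fields tangent to the boundary obey one fixed power bound. It is polyhomogeneous if it also has joint expansions in the terms $\rho^\gamma(\log\rho)^l$, $l\in\NN$, where the $\rho$ are the boundary defining functions. The pairs $(\gamma,l)$ allowed at a hypersurface form its index set, which we take to be stable under $\gamma\mapsto\gamma+1$. Values in a Fr\'echet space are permitted.

We use the following standard criterion \cite{Me,edge}. Let $u$ be conormal. Suppose that for each hypersurface $\{\rho=0\}$ and each $M$ there is a nonzero polynomial $P$ such that, in a collar, $\rho^{-M}P(\rho\del_\rho)u$ lies in a weighted $L^2$ space independent of $M$. Then $u$ is polyhomogeneous, and its index set at $\{\rho=0\}$ is generated by the roots of these polynomials. Each polyhomogeneous seminorm of $u$ is bounded by finitely many of the norms in the hypothesis.

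Fix $L$ large compared with the final value of $K$. For a cone $\sigma$, let $X_\sigma$ be the cube $[0,1/L)^\sigma$, with coordinates $1/x_v$, with all its corners blown up in order of increasing dimension. Where $x_1\gtrsim\dots\gtrsim x_k$, $k=|\sigma|$, its boundary defining functions are
\[
x_2/x_1,\quad\dots,\quad x_k/x_{k-1},\quad 1/x_k.
\]
There is one hypersurface $H_{\sigma'}$ for each nonempty $\sigma'\subset\sigma$, and the $j$th function above defines $H_{\{1,\dots,j\}}$.

We call $u\in L^2_\loc$ \emph{polyhomogeneous on $Z$} if, for every $\sigma$, it is polyhomogeneous on $X_\sigma$ with values in $L^2_\loc(\RR^m_y)$. A term with exponent $\gamma$ at $H_\sigma$ is said to have \emph{order} $\gamma-|\sigma|/2$ at $\sigma$. With this normalization, $T^bu\in L^2$ whenever all orders of $u$ exceed $b$.

Call $\Gamma\subset\RR$ \emph{admissible} if it is locally finite, bounded below, and $\Gamma+\calE\subset\Gamma$. Consider the condition
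\begin{equation}\label{eq:class}
\text{the orders at $\sigma$ lie in }(\Gamma+\calN_\sigma)\cap[b,\infty).
\end{equation}
A function $u\in\calD_\loc$ has \emph{class} $(b,\Gamma)$ if $u/T$ and $\nabla u$ are polyhomogeneous and satisfy \eqref{eq:class} for every $\sigma$. Data $\ell=(f,g)$ have class $(b,\Gamma)$ if the same is true of $d\cdot f$ and $g$. Here $d$ is $1$ plus the distance to the cones of codimension two, and $d=T$ if $N=1$. This weight is comparable to a product of defining functions, with exponent $-1$ where $m\le1$ and $0$ elsewhere. We use it only as a notation for that shift of orders.

We next describe the expansion at a cone $\sigma$ with $m\ge1$. Write points as $\sum_{v\in\sigma}s_ve_v+y$, with $y$ in the normal space. Then $\nabla=(\nabla_\parallel,\nabla_y)$, where the components of $\nabla_\parallel$ are constant combinations of the $\del_{s_v}$. Where all $s_v>0$, put
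\[
\lambda=\Big(\sum_{v\in\sigma}1/s_v\Big)^{-1},\qquad\omega=s/\lambda,\qquad r=\langle y\rangle .
\]
Then $r/\lambda$ defines $H_\sigma$. Let $\chi_\sigma$ be a cutoff function of $r/\lambda$, equal to $1$ near $0$ and of small support. It vanishes near $H_{\sigma'}$ unless $\sigma'\subset\sigma$ or $\sigma'\supset\sigma$. The difference $s_v-x_v$ is a linear combination of the $x_{v'}$ with $v'\notin\sigma$. So on the support of $\chi_\sigma$, passing from $x_v$ to $s_v$ multiplies the defining functions by smooth positive factors, and preserves polyhomogeneity.

Inside $X_{\sigma'}$, $\sigma'\supset\sigma$, the hypersurface $H_\sigma$ is the product $B_\sigma\times X_{\sigma'\setminus\sigma}$, where $B_\sigma$ is the blown up simplex of directions $\omega$. Hence the terms of an expansion at $\sigma$ have the form
\begin{equation}\label{eq:term}
\lambda^{-\gamma}(\log\lambda)^l\,\Phi(\omega,y),
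\end{equation}
where $\Phi$ is polyhomogeneous on $B_\sigma$ with values in a space of polyhomogeneous functions on $Z_\sigma$. Conversely, $\chi_\sigma$ times such a term is polyhomogeneous on $Z$. If the term has order $b'$ at $\sigma$, its orders at $\sigma'\supsetneq\sigma$ are $b'$ plus the orders of $\Phi$ on $Z_\sigma$ at $\sigma'\setminus\sigma$. Its exponents at $\sigma'\subsetneq\sigma$ are those of $\Phi$ on $B_\sigma$.

A function on $S$ is \emph{log-homogeneous} if it is a polynomial in $\log|w|$ (in $\log T$ on the total space) whose coefficients are homogeneous of one degree. The terms of an expansion at the top cones are of this kind. For such functions, polyhomogeneity and orders are defined using only the $X_\sigma$ with $\sigma$ a top cone. If the order at the top cones is $b$, then a term $|y|^\beta$ as $y\to0$ along a cone $\sigma$ has order $b+\beta+m/2$ at $\sigma$. We call $\beta+m/2$ its \emph{relative order}. The function is locally square integrable away from $0$ exactly when all relative orders are positive. In that case its expansions in $|y|/\lambda$ show that it is also polyhomogeneous on every $X_\sigma$ with values in $L^2_\loc$, for every value of $L$. If the function is only locally integrable, the same holds with $L^1_\loc$.

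\subsection{Transplantation}
We need to move functions between $S$ and $Z$. Choose an even $\vartheta\in C_c^\infty$, nonnegative, of integral $1$ and positive on a large ball. Define $J$, from functions on $S$ to functions on $Z$, by
\[
Ju=\gamma_0\cdot(\vartheta*u),
\]
with convolution in $w$. In the Neumann case $\gamma_0=1/(\vartheta*1_S)$, so that $J1=1$. In the Dirichlet case $\gamma_0=\vartheta*1_{S'}$, where $S'$ is the set of points of $S$ at a sufficiently large fixed distance from $\del S$. Define $J'$ from $Z$ to $S$ in the same way, using $1/(\vartheta*1_Z)$ in the Neumann case. Both maps preserve $\calD_\loc$. After increasing $K$, Lemma \ref{le:poincare} gives
\begin{equation}\label{eq:JJ}
|\nabla J'u(w)|+\|u-JJ'u\|_{L^2(B(w,1))}\le C\|\nabla u\|_{L^2(B(w,K))},
\end{equation}
and likewise for $\nabla Ju(w)$. Hence
\[
\nabla Ju=\calK\nabla u,\qquad\nabla J'u=\calK'\nabla u,
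\]
for integral operators whose kernels $k(w,\cdot)$ are bounded in $L^2$ and supported in $B(w,K)$. Far from $\del S$ we take $k(w,w')=\vartheta(w-w')\,\mathrm{Id}$. Elsewhere we take the representing kernel of least norm. This is a limit of Galerkin approximations, so it is measurable in $w$. By \eqref{eq:inv}, the operators $J,J',\calK,\calK'$ and their transposes commute with translation along $e_v$ in the region $x_v>L/2$.

\begin{lemma}\label{le:transplant}
Let $u$ be log-homogeneous, polyhomogeneous and locally square integrable on $S\setminus\{0\}$, and cut it off near $0$. Each of $J,J'^*,\calK,\calK'^*$ maps $u$ to a polyhomogeneous function on $Z$, whose orders are those of $u$ plus nonnegative integers. At the top cones the image differs from $u$ by terms whose order is higher by at least $1$. For $J'^*$, local integrability of $u$ suffices.
\end{lemma}

\begin{proof}
On $X_\sigma$ each operator is a convolution in $(x_v)_{v\in\sigma}$. Its kernel is integrable and compactly supported, with values in operators on $L^2_\loc(\RR^m_y)$. For $J'^*$ these map $L^1_\loc$ to $L^2_\loc$. Expand $u$ by Taylor's formula in the $x_v$, and note that $\del_{x_v}=x_v^{-1}(x_v\del_{x_v})$. On a top cone the operator is convolution with $\vartheta$, so the first Taylor term is $u$.
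\end{proof}

\subsection{The Laplacian on a cone}
Let $S\subset\RR^m$, $m\ge1$, be one of the cones $S_\sigma$, and put $\calN=\calN_\sigma$. Let $\calH_b$ consist of the functions which are locally in $\calD$ away from $0$ and satisfy $|y|^b(u/|y|,\nabla u)\in L^2$. We recall Kondrat'ev's theorem \cite{Ko,Da}, in its variational form.

\begin{lemma}\label{le:cone}
If $b\notin\pm\calN$, then $-\Delta:\calH_b\to\calH_{-b}^*$ is an isomorphism. For a right side belonging to two such spaces, with $b<b'$, the two solutions differ by a linear combination of the harmonic functions
\[
|y|^{1-m/2-\nu}\phi(y/|y|),\qquad \nu\in\pm\calN,\quad b<\nu<b'.
\]
Here $\phi$ is an eigenfunction of the cross-section corresponding to $|\nu|$, and $\log|y|$ is included if $\nu=0$.
\end{lemma}

Indeed, expand in these eigenfunctions and take the Mellin transform of $|y|^{m/2-1}u$. The operator becomes multiplication by $\nu^2-(b+i\xi)^2$, whose modulus is comparable to $1+\nu^2+\xi^2$. The second statement is the residue theorem. No smoothness of the cross-section is needed.

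\section{Parametrix construction}
Let $\delta\in(0,1/2]$ be the least positive element of $\bigcup\calN_\sigma$. Throughout, $\Gamma$ is admissible. We prove the following two statements together.

\begin{prop}\label{pr:formal}
Let $Z$ be the total space or a model with $N\ge2$. If $\ell$ has class $(b,\Gamma)$, there is a $u$ of class $(b,\Gamma)$ such that $\ell-Au$ is represented by data of class $(b+\delta,\Gamma)$.
\end{prop}

\begin{prop}\label{pr:model}
Let $Z=Z_\sigma$ be a model with $N\ge1$. Let $\ell=(f,g)$ have class $(b,\Gamma)$, where $b\le0$ and $\calN_\sigma\subset\Gamma$. If $N=1$, assume also that $-1/2\in\Gamma$, and that $f=0$ or $b\le-1/2$. Then $Au=\ell$ has a solution of class $(b,\Gamma)$.
\end{prop}

Both statements include the following uniformity. Once the index sets of $(f,g)$ are fixed, the output has fixed index sets and depends linearly and continuously on $(f,g)$. On the total space the index sets do not depend on $\zeta$, and the constants in the seminorm estimates are polynomially bounded in $|\zeta|$ and $|\mathrm{Im}\,\zeta|^{-1}$.

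The proof is by induction on $N$. Proposition \ref{pr:formal} for $Z$ uses Proposition \ref{pr:model} for the models of $Z$, which have smaller dimension. Proposition \ref{pr:model} for $Z$, $N\ge2$, then uses Proposition \ref{pr:formal} for $Z$.

\subsection{The top cones}
We first treat the unsmoothed cone $S$; this step uses no induction. Expansions of this kind on a fixed polyhedral domain go back to \cite{Ko,Da}. We give a proof because we need them jointly at all faces. Let $\psi$ be a smooth function vanishing near $0$ and equal to $1$ outside the unit ball.

\begin{lemma}\label{le:outer}
Let $b\in\Gamma$ and $b<a\le b+\delta$. Let $\ell^0$ be log-homogeneous, polyhomogeneous data on $S$, of order $b$ at the top cones and with orders in $(\Gamma+\calN_\sigma)\cap[a,\infty)$ at every other $\sigma$. Then $A_Su^0=\ell^0$ has a log-homogeneous solution on $S\setminus\{0\}$, locally in $\calD$, such that $u^0/T$ has order $b$ at the top cones.

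For every such solution, $J\psi u^0$ has class $(b,\Gamma)$. Moreover $AJ\psi u^0$ is represented by data of class $(b,\Gamma)$ which differ from $\ell^0$ at the top cones by terms of order at least $b+1$, and which have orders at least $a$ at the other cones.
\end{lemma}

\begin{proof}
By homogeneity, the first three steps may be carried out in an annulus about $0$.

\emph{Existence.} Let $d_0$ be the distance to the cones of codimension two. Sobolev embedding in two variables, applied on each top cone, gives
\begin{equation}\label{eq:hardy}
\|d_0^{\kappa-1}\varphi\|_{L^2}\le C_\kappa\|\varphi\|_{H^1},\qquad\kappa>0.
\end{equation}
Since $a>b$, the functions $d_0^{1-\kappa}f^0$ and $g^0$ are square integrable for small $\kappa$. The same holds with $f^0,g^0$ replaced by their conormal derivatives. So $\ell^0$ and its conormal derivatives are locally bounded functionals on $\calD$.

On the total space we obtain $u^0$ by applying $(-\Delta_{\Omega_0}-\zeta)^{-1}$ to the coefficient of each power of $\log T$. On a model, the log-homogeneous ansatz gives a triangular system for the Laplacian of the cross-section plus a constant. This operator is invertible on the complement of its finite dimensional kernel. On the kernel we solve Euler's ordinary differential equation, at the cost of at most two more logarithms.

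\emph{Conormality.} The maps $x_v\mapsto e^{\theta_v}x_v$ are bi-Lipschitz and preserve $S$. For the total space we use the induced maps of $\Omega_0$. The pullback of $u^0$ solves a divergence form equation whose coefficients are smooth in $\theta$ with values in $L^\infty$, and whose right side is smooth in $\theta$ with values in the local dual of $\calD$. Difference quotients in $\theta$ and the local energy estimate show inductively that every $\prod(x_v\del_{x_v})^{\alpha_v}u^0$ is locally in $\calD$. In particular $u^0$ is conormal on each blown up top cone.

\emph{Expansions.} Fix $\sigma$ with $m\ge1$ and put $E=y\cdot\del_y$. Write $u\in\calW^M$ if
\[
\lambda\,(|y|/\lambda)^{-M}\,(u/|y|,\nabla_yu)\in L^2(\{|y|<c\lambda\}),
\]
and the same holds for all derivatives of $u$ by $E$ and the $s_v\del_{s_v}$. By the previous step and \eqref{eq:hardy}, $u^0\in\calW^{M_0}$, where $M_0=-\delta/2$ if $m\ge2$ and $M_0=-1$ if $m=1$. For fixed $s$ we have, weakly on $S_\sigma\cap\{0<|y|<c\lambda\}$,
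\[
-\Delta_yu^0=\ell_s+(\Delta_\parallel+\zeta T^{-2})u^0,\qquad
\ell_s=(f^0-\mathrm{div}_\parallel\, g^0_\parallel,\ g^0_y).
\]

Suppose that $P(E)u^0\in\calW^M$, where $M\ge M_0$. Choose $M'\in(M+1,M+2)$ outside $\pm\calN_\sigma$. Choose a polynomial $P_1$ such that $P_1(E)$ annihilates the terms of $\ell_s$ of relative order at most $M'$. Since $\Delta_yE=(E+2)\Delta_y$, the function $u'=(PP_1)(E-2)u^0$ satisfies
\[
-\Delta_yu'=(PP_1)(E)\ell_s+(\Delta_\parallel+\zeta T^{-2})(PP_1)(E)u^0 .
\]
Rescale $y$ by $\lambda$ and cut off. The right side then lies in $\calH_{M'}^*$. For the first term this follows from \eqref{eq:hardy} on $S_\sigma$. For the second it follows because $\Delta_\parallel$ is $\lambda^{-2}$ times a conormal operator, which gains $(|y|/\lambda)^2$.

Apply Lemma \ref{le:cone} with the weights $-M'$ and $-M_0$, and integrate the squared estimates in $s$. Do the same for the derivatives of $u'$. We find that $u'$ is an element of $\calW^{M'}$ plus finitely many harmonic terms $|y|^{1-m/2+\nu}\phi$, with $\nu\in\pm\calN_\sigma$, $M_0<\nu<M'$, and coefficients depending on $s$. A further polynomial in $E$ annihilates these terms. So $M$ can be increased indefinitely, and $u^0$ is polyhomogeneous by the criterion of \S2.3. The polynomials do not depend on $\zeta$, and the estimates depend polynomially on it.

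By construction, the relative orders of $u^0$ and $\nabla u^0$ at $\sigma$ are obtained by adding nonnegative integers to those of $\ell^0$, or to elements of $\pm\calN_\sigma$ exceeding $M_0$. They are positive, since $u^0$ is locally in $H^1$. Those of the second kind therefore lie in $\calN_\sigma+\NN$ and are at least $\delta$. Hence the orders of $u^0/T$ and $\nabla u^0$ at $\sigma$ lie in $(\Gamma+\calN_\sigma)\cap[a,\infty)$.

\emph{Transplantation.} Replace $u^0$ by $\psi u^0$, and change $\ell^0$ in the unit ball so that $A_Su^0=\ell^0$ on all of $S$. Testing this equation with $J'\varphi$ shows that $AJu^0$ is represented by
\[
\big(J'^*f^0+\zeta T^{-2}(J'^*-J)u^0,\ \ \calK'^*g^0+(\calK-\calK'^*)\nabla u^0\big).
\]
The function $f^0$ is locally integrable, since $d_0^{\kappa-1}$ is locally square integrable. The remaining assertions follow from Lemma \ref{le:transplant}.
\end{proof}

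\subsection{Improving the error}
\begin{proof}[Proof of Proposition \ref{pr:formal}]
We raise the orders of the error to $b+\delta$ at one cone at a time, in order of increasing dimension. Suppose that $\sigma$ has $m\ge1$ and that its proper faces have been treated. Let $(f,g)$ be the current error, and let $(f^\sigma,g^\sigma)$ be the finite sum of its terms \eqref{eq:term} of order less than $b+\delta$ at $\sigma$. For each $s$ we solve, on $Z_\sigma$,
\begin{equation}\label{eq:inner}
\int\nabla_yW\cdot\nabla_y\varphi\,dy=\int(f^\sigma-\mathrm{div}_\parallel\, g^\sigma_\parallel)\varphi+g^\sigma_y\cdot\nabla_y\varphi\,dy.
\end{equation}

Let us check that Proposition \ref{pr:model} applies. Let $d_\sigma$ be the weight $d$ of $Z_\sigma$. On the support of $\chi_\sigma$ we have $d\asymp d_\sigma$ if $m\ge2$, while $d\asymp\lambda$ and $d_\sigma=r$ if $m=1$. Also, $\mathrm{div}_\parallel$ contributes a factor $1/\lambda$. Therefore $d_\sigma(f^\sigma-\mathrm{div}_\parallel g^\sigma_\parallel)$ and $g_y^\sigma$ are finite sums of terms \eqref{eq:term} satisfying \eqref{eq:class}.

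Consider one such term, of order $b'\ge b$ at $\sigma$. Its coefficient $\Phi$ defines data on $Z_\sigma$ of class $(b-b',\Gamma-b')$. We have $b'=\gamma'+\nu$ with $\gamma'\in\Gamma$ and $\nu\in\calN_\sigma$. Since $\nu+\calN_\sigma\subset\calE$, it follows that $\calN_\sigma\subset\Gamma-b'$. If $m=1$, then also $-1/2\in\Gamma-b'$, and the scalar terms have $b'\ge b+1$ because of the factor $r/\lambda$.

So we may apply Proposition \ref{pr:model} to each $\Phi$. The solution operator is linear and continuous, hence preserves expansions on $B_\sigma$. We obtain a solution $W$ of \eqref{eq:inner} such that, on the support of $\chi=\chi_\sigma$, the functions $W/r$ and $\nabla_yW$ satisfy \eqref{eq:class} and have orders at least $b+\delta$ at the proper faces of $\sigma$. In particular $\chi W$ has class $(b,\Gamma)$.

Test \eqref{eq:inner} with $\chi\varphi$ and integrate in the parallel variables. This shows that $(f,g)-A(\chi W)$ is represented by
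\begin{align*}
f^+&=(f-\chi f^\sigma)-(g^\sigma-\nabla_yW)\cdot\nabla\chi+\zeta T^{-2}\chi W,\\
g^+&=(g-\chi g^\sigma)-W\nabla\chi-\chi\nabla_\parallel W .
\end{align*}
The first term in each line has order at least $b+\delta$ at $\sigma$. The terms with $\nabla\chi$ vanish near $H_\sigma$. On their support $d\lesssim r\asymp\lambda$, so the factors $d\cdot\nabla\chi$ and $r\nabla\chi$ have nonnegative integer exponents. The last term in each line gains a factor $r/\lambda$ over $W/r$. Thus $(f^+,g^+)$ has class $(b,\Gamma)$, with orders at least $b+\delta$ at $\sigma$ and at every cone treated earlier.

When only the top cones remain, consider the finitely many terms of order less than $b+\delta$ in the expansion there. They inherit orders at least $b+\delta$ at all other cones. Lemma \ref{le:outer}, with $a=b+\delta$, removes each of them.

The construction consists of finitely many continuous linear steps. The parameter $\zeta$ enters only polynomially and through the resolvent of $\Omega_0$. This gives the stated uniformity.
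\end{proof}

\subsection{Exact solutions on the models}
Let $Z$ be a model. Say that a function has \emph{weight} $b$ if its product with $T^{b'}$ is in $L^2$ for every $b'<b$. The next lemma says that a solution has little energy in the layer where $Z$ and $S$ differ. Its proof uses Widman's hole filling argument \cite{W}.

\begin{lemma}\label{le:layer}
There is a $\kappa\in(0,\delta]$ with the following property. Suppose $u\in\calD_\loc(Z)$ and $Au=(f,g)$, where $u/T$ has weight $b$ and $(Tf,g)$ has weight $b+2$. Then $\nabla u$ has weight $b$. Its restriction to the points within any fixed distance of $\del S$ has weight $b+2\kappa$.
\end{lemma}

\begin{proof}
The first claim is Caccioppoli's inequality on dyadic annuli. For the second, fix a large $T_0$. Let $U_\varrho$ be the $\varrho$-neighbourhood of $\del S\cap\{T_0\le|w|\le2T_0\}$, and put $I(\varrho)=\int_{U_\varrho}|\nabla u|^2$. Let $D$ be the integral of $|Tf|^2+|g|^2$ over $T_0/2\le|w|\le4T_0$.

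For $K\le\varrho\le cT_0$, cover $U_\varrho$ by balls $B$ of radius $2\varrho$, with $\varrho$-separated centres on this part of $\del S$. Caccioppoli's inequality for $u-u_{2B}$ and Lemma \ref{le:poincare} bound $\int_B|\nabla u|^2$ by
\[
C\varrho^{N(1-2/q)}\|\nabla u\|^2_{L^q(2KB)}+C\|(Tf,g)\|^2_{L^2(2B)}.
\]
For $0<\theta<1$, the set $U_{\theta\varrho}$ fills a proportion at most $C\theta$ of $2KB$. Apply H\"older's inequality separately to this part and to its complement, and sum over $B$:
\[
I(\theta\varrho)\le I(\varrho)\le C\theta^{2/q-1}I(\theta\varrho)+C\big(I(4K\varrho)-I(\theta\varrho)\big)+CD .
\]
Since $q<2$, a small fixed $\theta$ gives $I(\theta\varrho)\le\theta_1I(4K\varrho)+CD$ with $\theta_1<1$. By iteration, for fixed $\varrho$ we have $I(\varrho)\le CT_0^{-4\kappa}I(cT_0)+CD$, where $\kappa>0$ depends only on $Z$. We may assume $\kappa\le\delta$. Now sum over dyadic $T_0$.
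\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:model}]
If $N=1$, then $Z$ is a line or a half-line, together possibly with bounded components in the Dirichlet case. On the bounded components we solve the Dirichlet problem. On the unbounded one, let $w_0$ be the endpoint (or $0$ for a line), and put
\[
u(w_0)=0,\qquad u'(w)=g(w)-\int_{w_0}^wf .
\]
The new orders come from the constants of integration. They are $1/2$ and, if $f\ne0$, also $-1/2$. So $u$ has the required class.

Let $N\ge2$. By repeated use of Proposition \ref{pr:formal} we may assume that $\ell$ has class $(3,\Gamma)$. It is then enough to find a solution of class $(0,\Gamma)$.

\emph{A solution of finite energy.} Let $\varphi\in\calD_\loc$ with $\nabla\varphi\in L^2$, and let $B_j=B(0,2^jK)$. Lemma \ref{le:poincare} gives
\[
|\varphi_{B_{j+1}}-\varphi_{B_j}|\le C2^{j(1-N/2)}\|\nabla\varphi\|_{L^2}.
\]
Call the case $N=2$, $1\in\calD_\loc$, exceptional. Impose the normalization $\varphi_{B_0}=0$ in that case, and $\lim\varphi_{B_j}=0$ otherwise. The normalized functions form a Hilbert space with norm $\|\nabla\varphi\|_{L^2}$, and they satisfy $\|\varphi\|_{L^2(B_j)}\le C(1+j)2^j\|\nabla\varphi\|_{L^2}$. So $\ell$ is bounded on this space, and the Riesz theorem gives a $u$ such that $u/T$ has weight $0$. It solves $Au=\ell$, provided that $\ell(1)=0$ in the exceptional case.

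We can arrange this condition. In the exceptional case $0\in\calN_\sigma\subset\Gamma$. By Lemma \ref{le:outer} with $\ell^0=0$, the function $u_*=J\psi\log|w|$ has class $(0,\Gamma)$, and $Au_*$ has class $(\delta,\Gamma)$. Since $J'1=1$, the number $Au_*(1)$ is minus the flux of $\log|w|$ on $S$, so it is not zero. By Proposition \ref{pr:formal} we can correct $u_*$ by a function of class $(\delta,\Gamma)$ so that $Au_*$ has class $(3,\Gamma)$. The correction has square integrable gradient. Testing with cutoffs on large discs shows that it does not change $Au_*(1)$. Now subtract a multiple of $Au_*$ from $\ell$.

\emph{Its expansion.} Suppose that $a\ge0$ and that
\begin{equation}\label{eq:ind}
u/T\text{ has weight }a,\qquad Au\text{ has class }(a,\Gamma).
\end{equation}
We claim that, after subtracting from $u$ a function of class $(a,\Gamma)$, \eqref{eq:ind} holds with $a+\kappa$ in place of $a$.

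By Proposition \ref{pr:formal} we may assume that $Au$ has class $(a+3,\Gamma)$, so that Lemma \ref{le:layer} applies. For test functions $\varphi$ on $S$,
\[
A_SJ'u(\varphi)=Au(J\varphi)+\int(\calK'-\calK^*)\nabla u\cdot\nabla\varphi .
\]
The kernel of $\calK'-\calK^*$ is supported within a fixed distance of $\del S$, because $\vartheta$ is even. Hence $A_S\psi J'u\in\calH_{-a'}^*$ for every $a'<a+2\kappa$.

Apply Lemma \ref{le:cone} with one weight just below $a$ and the other in $(a+\kappa,a+2\kappa)$. It gives a finite sum $h$ of log-homogeneous harmonic functions such that $(J'u-\psi h)/T$ has weight $a+\kappa$. Their orders at the top cones are numbers $\nu\in\pm\calN_\sigma$ with $\nu\ge a\ge0$, so these orders belong to $\Gamma$. By Lemma \ref{le:outer} with $\ell^0=0$, the function $J\psi h$ has class $(a,\Gamma)$ and $AJ\psi h$ has class $(a+\delta,\Gamma)$. Finally,
\[
u-J\psi h=(u-JJ'u)+J(J'u-\psi h),
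\]
and the first term on the right has weight $a$ by \eqref{eq:JJ}. Thus $(u-J\psi h)/T$ has weight $a+\kappa$, which proves the claim.

Start from $a=0$ and iterate. For every $M$, the solution is a finite sum of functions of classes $(j\kappa,\Gamma)$, $j\ge0$, plus a remainder satisfying \eqref{eq:ind} with $a\ge M$. In the region $x_v>L$ we may take difference quotients along $e_v$, by \eqref{eq:inv}. Energy estimates on small balls then show that the remainder, its gradient, and all their derivatives in such $x_v$ are $\calO(T^{-M+C})$ in $L^2_\loc$. These bounds are locally uniform on each of the spaces $X_{\sigma'}$. Since $M$ is arbitrary, the solution is an asymptotic sum of the successive corrections, together with all conormal derivatives. It therefore has class $(0,\Gamma)$.

Each step is linear and continuous, and any given order is affected by only finitely many steps. This gives the stated uniformity.
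\end{proof}

\subsection{The resolvent}
Fix $\phi\in C_c^\infty(B(0,1))$ with $\phi\ge0$ and $\|\phi\|_{L^2}=1$. For small $\varrho$, choose a maximal family of disjoint balls $B(z_i,\varrho)\subset\Omega_0$ at distance at least $\varrho$ from all simplices of dimension $n-1$. There are $\calO(\varrho^{-n})$ of them. Put $\phi_i=\varrho^{-n/2}\phi((\cdot-z_i)/\varrho)$, and define the matrix
\[
\mathsf M_\e(\zeta)=\big(\langle(-\Delta_{\Omega_\e}-\zeta)^{-1}\phi_j,\phi_i\rangle\big)_{i,j},\qquad0\le\e\le c\varrho .
\]

\begin{prop}\label{pr:matrix}
Let $\mathfrak m=|\zeta|+|\mathrm{Im}\,\zeta|^{-1}+\varrho^{-1}$. For every $M$,
\[
\mathsf M_\e=\mathsf M_0+\sum_{0<\gamma\le M}\sum_{l\le l_\gamma}\mathsf M_{\gamma l}\,\e^\gamma(\log\e)^l+\calO(\mathfrak m^{C_M}\e^M),
\]
where $\gamma\in\calE$, the $l_\gamma$ do not depend on $\zeta$ or $\varrho$, and $\mathsf M_{\gamma l}=\calO(\mathfrak m^{C_M})$.
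\end{prop}

\begin{proof}
On the total space the resolvent equation is $Au=\ell$, with $\ell=(T^{-2}\phi_j(w/T),0)$. These data are homogeneous of order $b=1-N/2$ at the top cones, and vanish near the other hypersurfaces. Their seminorms are polynomially bounded in $1/\varrho$. Take $\Gamma=b+\calE$. Apply Lemma \ref{le:outer}, in which $u^0=(-\Delta_{\Omega_0}-\zeta)^{-1}\phi_j$, and then apply Proposition \ref{pr:formal} repeatedly. We obtain $\tilde u=Ju^0+u'$, with $u'$ of class $(b+\delta,\Gamma)$, such that $\ell-A\tilde u$ has orders as large as we wish.

The error is smooth in the largest of the $x_v$, so it restricts to each slice. Its $L^2$ norm there is bounded by any prescribed power of $\e$ times a power of $\mathfrak m$. The resolvent maps $\calD(\Omega_\e)^*$ to $\calD(\Omega_\e)$ with norm $\calO(\mathfrak m^2)$, so we may replace $u$ by $\tilde u$.

The support of $\phi_i$ lies in a top cone, in the region where all $x_v/T\ge c\varrho$. There the exponents of $\tilde u$ in $1/T$ lie in $\Gamma-b=\calE$, and the only term with exponent $0$ is $u^0$. Integrate this expansion against $\phi_i$.
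\end{proof}

\section{Proofs of main theorems}
\begin{proof}[Proof of Theorem \ref{th:blowup}]
We consider in turn the face R, the face F, their intersection, and the face L.

\emph{The right face.} Let $\Psi$ be smooth and supported in $[-1,\Lambda]$, $\Lambda\ge1$. Let $B$ be the map $(\xi_i)\mapsto\sum\xi_i\phi_i$. If $0\le\e\le c\varrho$, then every point of $\Omega_\e$ is within $C\varrho$ of some $z_i$. Applying Lemma \ref{le:poincare} on the balls $B(z_i,C\varrho)$ and summing gives
\[
\|u\|^2\le C\varrho^2\|\nabla u\|^2+C\|B^*u\|^2,\qquad u\in\calD(\Omega_\e).
\]
Take $\varrho$ to be a small multiple of $\Lambda^{-1/2}$. Then the spectrum of $\mathsf A=-\Delta_{\Omega_\e}+\varrho^{-2}BB^*$ lies above $\Lambda$, and so $\Psi(\mathsf A)=0$.

Put $\mathsf R=(-\Delta_{\Omega_\e}-\zeta)^{-1}$, so that $\mathsf M_\e=B^*\mathsf RB$. The resolvent identity gives
\begin{align*}
\mathsf R-(\mathsf A-\zeta)^{-1}&=\mathsf RB(\varrho^2+\mathsf M_\e)^{-1}B^*\mathsf R,\\
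(\varrho^2+\mathsf M_\e)^{-1}&=\varrho^{-2}-\varrho^{-4}B^*(\mathsf A-\zeta)^{-1}B=\calO(\mathfrak m^5).
\end{align*}
By the Helffer--Sj\"ostrand formula \cite[Ch.~8]{DiS},
\begin{equation}\label{eq:HS}
\Tr\Psi(-\Delta_{\Omega_\e})=\frac1\pi\int_{\mathbb C}\bar\del\tilde\Psi(\zeta)\ \mathrm{tr}\big[(\varrho^2+\mathsf M_\e)^{-1}\del_\zeta\mathsf M_\e\big]\,d^2\zeta .
\end{equation}
For any given $i$, the extension $\tilde\Psi$ can be chosen with support in $[-1,\Lambda]\times[-1,1]$ and with $|\bar\del\tilde\Psi|\le C\|\Psi\|_{C^{i+1}}|\mathrm{Im}\,\zeta|^i$.

By Cauchy's formula, the expansion in Proposition \ref{pr:matrix} can be differentiated in $\zeta$. A finite Neumann series about $\e=0$, together with the bound on the inverse, gives an expansion of the same kind for $(\varrho^2+\mathsf M_\e)^{-1}$. Its exponents lie in $\calE$, because $\calE$ is a semigroup. So \eqref{eq:HS} has an expansion in $\e$ with a fixed index set, with exponents in $\calE$, and with leading term $\Tr\Psi(-\Delta_{\Omega_0})$. For some $i=i(M)$, the coefficients with $\gamma\le M$ are $\calO(\Lambda^i\|\Psi\|_{C^i})$ and the remainder is $\calO(\Lambda^i\|\Psi\|_{C^i}\e^M)$. This remainder bound also holds for $\e>c\varrho$, since then $1/\e\le C\Lambda^{1/2}$ and the trace is $\calO(\Lambda^{n/2}\sup|\Psi|)$.

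Decompose $\xi\mapsto e^{-t\xi}$ and its $t$-derivatives with a dyadic partition of unity, and sum. This gives
\begin{equation}\label{eq:R}
G(t,\e)=G(t,0)+\sum_{0<\gamma\le M}\sum_lG_{\gamma l}(t)\,\e^\gamma(\log\e)^l+\calO(t^{-C_M}\e^M),
\end{equation}
where each derivative of $G_{\gamma l}$ is polynomially bounded in $1/t$. Now use \eqref{eq:R} with a much larger $M$, and interpolate with Lemma \ref{le:tempered} by the Landau--Kolmogorov inequalities in $\log t$ and $\log\e$. It follows that \eqref{eq:R} may be differentiated by $t\del_t$ and $\e\del_\e$, with $C_M$ depending also on the number of derivatives.

\emph{The front face.} By scaling, $G(t,\e)$ is the integral over the slice $T=1/\e$ of $h_\emptyset=H^{T\Omega_\e}(\tau,w,w)$. Fix an $n$-simplex $\Sigma$ meeting $\overline{\Omega_0}$. For a nonempty face $\sigma$ of $\Sigma$, put
\[
h_\sigma=(4\pi\tau)^{-(\dim\sigma)/2}H^{Z_\sigma}(\tau,y,y),
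\]
with $h_\sigma=0$ if $\sigma\not\subset\overline{\Omega_0}$. On the cone over $\Sigma$ this depends only on $\tau$ and $x'=(x_v)_{v\in\Sigma\setminus\sigma}$. For $v\in\Sigma\setminus\sigma$, the domains defining $h_\sigma$ and $h_{\sigma\cup\{v\}}$ agree where $x_v>K$. This is also true for $\sigma=\emptyset$. Define
\[
h_{\sigma,\Sigma}=\sum_{\sigma\subset\sigma'\subset\Sigma}(-1)^{|\sigma'\setminus\sigma|}h_{\sigma'},\qquad\text{so that}\qquad h_\emptyset=\sum_{\sigma\subset\Sigma}h_{\sigma,\Sigma}.
\]
Pair the terms which differ by the vertex with the largest coordinate in $x'$. Lemma \ref{le:local} gives
\begin{equation}\label{eq:gauss}
|h_{\sigma,\Sigma}|\le C\tau^{-n/2}\exp\big(-c(\max x'-K)_+^2/\tau\big).
\end{equation}
On the slice we have $\max x_v\ge T/(n+1)$ and $T^2/\tau=1/t$. So the term $\sigma=\emptyset$ contributes $\calO(e^{-c/t})$.

For the other terms, integrate first over the $x_v$ with $v\in\sigma$. This produces the factor $n!\,\mathrm{vol}(\Sigma)\,(T-|x'|_1)_+^k/k!$, where $k=\dim\sigma$ and $|x'|_1$ is the sum of the entries of $x'$. By \eqref{eq:gauss}, dropping the restriction $|x'|_1<T$ costs $\calO(e^{-c/t})$. We therefore define the $c_j$ by the following identity between polynomials in $T$:
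\begin{multline}\label{eq:cj}
\sum_{j=0}^nc_j(\tau)\Big(\frac T{\sqrt\tau}\Big)^{n-j}\\
=\sum_\Sigma n!\,\mathrm{vol}(\Sigma)\sum_{\emptyset\ne\sigma\subset\Sigma}\int_{(0,\infty)^{\Sigma\setminus\sigma}}\frac{(T-|x'|_1)^{\dim\sigma}}{(\dim\sigma)!}\,h_{\sigma,\Sigma}(\tau,x')\,dx'.
\end{multline}
Then \eqref{eq:main} holds with $\calR=\calO(e^{-c/t})$. Estimate \eqref{eq:gauss} persists under $\tau\del_\tau$, and it gives
\begin{equation}\label{eq:cbound}
|(\tau\del_\tau)^ic_j|\le C_i(1+\eta)^j,\qquad\eta=\tau^{-1/2}.
\end{equation}

\emph{The corner $\mathrm F\cap\mathrm R$.} By \eqref{eq:R} and \eqref{eq:cbound}, each derivative of $\calR$ by $t\del_t$ and $\e\del_\e$ is $\calO(t^{-C})$, uniformly in $\e$. By interpolation each is $\calO(t^\infty)$. Let $P_M$ be the minimal polynomial such that $P_M(\e\del_\e)$ annihilates all terms of the index set in \eqref{eq:R} with $0\le\gamma\le M$. At fixed $t$ we have $\e\del_\e=\eta\del_\eta$. So, for small $\eta$,
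\[
\sum_{j=0}^nt^{(j-n)/2}P_M(\eta\del_\eta)c_j=\calO(\eta^Mt^{-C_M})+\calO(t^\infty).
\]
Evaluate this at $t=\eta^{1/C_M}/i$ for $i=1,\dots,n+1$, and invert the Vandermonde system. We obtain $P_M(\eta\del_\eta)c_j=\calO(\eta^{M-1})$. The same argument applies to all derivatives by $\eta\del_\eta$. Thus $c_j$ is polyhomogeneous at $\eta=0$, with the index set of \eqref{eq:R}.

It follows that $P_M(\e\del_\e)\calR=\calO(\e^{M-1}t^{-C})$; where $\eta$ is not small, this is a consequence of \eqref{eq:cbound}. The same function is $\calO(t^\infty)$. Taking a weighted geometric mean, it is $\calO(\e^{M-2}t^\infty)$, and so are its conormal derivatives. Hence $\calR$ is polyhomogeneous on $Q$, with exponents in $\calE$, and vanishes to infinite order at $t=0$.

\emph{The left face.} Fix $n+1$ distinct positive values of $\e$. For each of them, \eqref{eq:classical} and \eqref{eq:main} give
\begin{equation}\label{eq:L}
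\sum_{j=0}^nc_j(\tau)\,\tau^{(j-n)/2}\e^{j-n}\sim\sum_{i=0}^\infty a_i(\e)\,\e^{i-n}\tau^{(i-n)/2},\qquad\tau\searrow0,
\end{equation}
and this may be differentiated. Inverting the Vandermonde system in $\e$ shows that $c_j\sim\sum_ia_{ij}\tau^{(i-j)/2}$ for some numbers $a_{ij}$.

Each term $c_jt^{(j-n)/2}$ is now a product of polyhomogeneous functions of the coordinates, both in $(\tau,\e)$ and in $(t,\eta)$. The lift of $\calR$ is polyhomogeneous as well. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fp}]
Relation \eqref{eq:L} holds for every $\e>0$. Comparing coefficients gives $a_i(\e)=\sum_ja_{ij}\e^{j-i}$. In particular both finite parts in the statement equal $a_{jj}$.

The index set in \eqref{eq:R} has no logarithm at the exponent $0$, so $c_j$ has a limit $c_j(\infty)$. Letting $\e\to0$ in \eqref{eq:main} gives
\[
G(t,0)=\sum_{j=0}^nc_j(\infty)\,t^{(j-n)/2}+\calO(e^{-c/t}),
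\]
and hence $c_j(\infty)=a_j(0)$.

Finally, the sets $D_v$ partition $\RR^n$ up to a null set, and $\beta_v\ge1/(n+1)$ on $D_v$. By Lemma \ref{le:local},
\[
G(\e^2\tau,\e)=\sum_v\int_{Z_v\cap\,\e^{-1}(D_v-v)}H^{Z_v}(\tau,w,w)\,dw+\calO(e^{-c/\e^2\tau}).
\]
Fix $\tau$ and compare with \eqref{eq:main}. The sum equals a polynomial in $1/\e$ up to $\calO(\e^\infty)$, and the constant term of this polynomial is $c_n(\tau)$.
\end{proof}

\section{Neumann boundary conditions}
It remains to prove Lemma \ref{le:poincare} and the first bound of Lemma \ref{le:local} for Neumann conditions. These rest on the assumption that all $S_\sigma$ and $Z_\sigma$ are connected.

\begin{lemma}
Let $Y\subset\RR^m$ be a model $Z$ or its cone $S$. For every ball $B$ of radius $\varrho>0$ centred in $Y$, and every $u\in W^{1,1}_\loc(Y)$,
\[
|B\cap Y|\ge c\varrho^m,\qquad\|u-u_B\|_{L^1(B\cap Y)}\le C\varrho\|\nabla u\|_{L^1(KB\cap Y)}.
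\]
\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$, the set $Y$ is a line or a half-line. Both properties pass from $Y'$ to $\RR\times Y'$. By \eqref{eq:inv} they therefore hold for the balls $B(w,\varrho)$ with $|w|$ large and $\varrho\le c|w|$. Any other ball either lies in a fixed bounded set, or is contained in a ball about $0$ of comparable radius. The volume bound follows from this, from the smoothness of $\del Z$, and from the homogeneity of $S$.

For $S$, homogeneity leaves only the Poincar\'e inequality on $B(0,1)$. It holds because $S\cap B(0,1)$ is a finite union of convex sets connected through common facets.

For $Z$, the balls in a fixed bounded set are covered because $Z$ is connected and smoothly bounded. We now have the inequality for all balls of bounded radius. It gives the $L^1$ form of \eqref{eq:JJ}:
\[
\|u-JJ'u\|_{L^1(B(0,\varrho))}+\|\nabla J'u\|_{L^1(B(0,\varrho))}\le C\|\nabla u\|_{L^1(B(0,\varrho+C))}.
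\]
For a large ball about $0$, apply the inequality on $S$ to $J'u$. Then use this estimate, the local $L^1$ boundedness of $J$, and $J1=1$.
\end{proof}

A ball of radius at most $cT$ in a slice lies in some region $x_v>K$. So the lemma also holds for such balls. By \cite[Theorem 5.1]{HK}, these two properties imply the Sobolev--Poincar\'e inequality from $L^q$ to $L^p$, with an enlarged ball on the right, whenever $1\le q<n$ and $p<nq/(n-q)$. Taking $p=2$ and $q=2n/(n+1)$ gives Lemma \ref{le:poincare}, with no lower bound on the radius.

Now let $Y$ be a slice or a product $\RR^{n-m}\times Z_\sigma$. Summing over a cover by balls of radius $\varrho$, we get
\[
\|u\|_{L^2}^2\le C\varrho^2\|\nabla u\|^2_{L^2}+C\varrho^{-n}\|u\|^2_{L^1},
\]
for $\varrho\le cT$ on slices and for all $\varrho$ on products. This is Nash's inequality. It implies $H^Y(\tau,w,w)\le C\tau^{-n/2}$ in the required range of $\tau$ \cite[\S2.4]{D}.

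\section{Curved edges and other generalizations}
We finally determine the size of the first correction at R in two situations. In the first, $\Omega_0$ is a convex polygon and $\Sigma$ is its set of vertices, with counting measure $ds$. In the second, $\Omega_0\subset\RR^3$ is a bounded connected Lipschitz domain whose boundary is smooth except along a round circle $\Sigma$, with arclength $s$. In both, $\Omega_0$ is given near $\Sigma$ by $0<\theta<\alpha(s)$. Here $(r,\theta)$ are polar coordinates normal to $\Sigma$, and $\alpha$ is smooth with values in $(0,\pi)$.

\begin{prop}\label{pr:two}
Suppose that $\Omega_0\cap\{r>\e\}\subset\Omega_\e\subset\Omega_0\cap\{r>c\e\}$. For Dirichlet conditions and each fixed $t>0$,
\[
G(t,0)-G(t,\e)\asymp\int_\Sigma\e^{2\pi/\alpha(s)}\,ds\qquad(\e\searrow0).
\]
\end{prop}

\begin{proof}
Let $\lambda_j$ and $u_j$ be the eigenvalues and normalized eigenfunctions of $\Omega_0$, with $u_1>0$. Put $\nu=\pi/\alpha(s)$ and
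\[
h=r^\nu\sin\nu\theta,\qquad k=r^{\nu+1/2}(\sin\nu\theta+\kappa\sin^2\nu\theta).
\]
For small $\kappa>0$ and small $r$, direct calculation gives $\Delta h=\calO(r^{\nu-1})$ and $\Delta k\ge cr^{\nu-3/2}$. So on $\Omega_0\cap\{r<r_0\}$ with $r_0$ small, $h-k$ is a supersolution and $h+k$ a subsolution of $-\Delta-\lambda_1$. Both are comparable to $h$. By Hopf's lemma, $u_1\asymp h$ on $r=r_0$. The maximum principle holds on this region, since its first eigenvalue exceeds $\lambda_1$. Hence $u_1\asymp h$ for $r\le r_0$.

For the upper bound, let $\chi$ be a cutoff function of $r/\e$, equal to $0$ for $r\le2\e$ and to $1$ for $r\ge3\e$. Then $G(t,\e)\ge\sum_j\langle e^{t\Delta_{\Omega_\e}}\chi u_j,\chi u_j\rangle$. Use the inequality $e^{-t\xi}\ge e^{-t\lambda_j}(1-t(\xi-\lambda_j))$ and the identity
\[
\|\nabla(\chi u_j)\|^2-\lambda_j\|\chi u_j\|^2=\int|\nabla\chi|^2u_j^2 .
\]
They give
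\[
G(t,0)-G(t,\e)\le\int(1-\chi^2+t|\nabla\chi|^2)\,H^{\Omega_0}(t,z,z)\,dz .
\]
On a bounded connected Lipschitz domain, $H^{\Omega_0}(t,z,z)\le C_tu_1(z)^2$ \cite{DS}. The upper bound follows.

For the lower bound, let $\lambda_1^\e$ and $u_1^\e\ge0$ be the first eigenvalue and a normalized eigenfunction of $\Omega_\e$. By domain monotonicity, $G(t,0)-G(t,\e)\ge e^{-t\lambda_1}-e^{-t\lambda_1^\e}$. In particular $\lambda_1^\e\to\lambda_1$. So $F=u_1^\e/u_1$ tends to $1$ locally uniformly in $\Omega_0$, while $F=0$ for $r\le c\e$. The ground state representation gives
\[
\lambda_1^\e-\lambda_1\ge\int u_1^2|\nabla F|^2 .
\]
On the rays with $\pi/3\le\nu\theta\le2\pi/3$ we have $u_1\asymp r^\nu$. By the Cauchy--Schwarz inequality, on these rays
\[
\frac14\le F(r_0)^2\le C\e^{-2\nu}\int_{c\e}^{r_0}|\del_rF|^2r^{2\nu+1}dr .
\]
Multiply by $\e^{2\nu}$ and integrate in $\theta$ and $s$.
\end{proof}

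For a convex polygon with largest angle $\alpha$, the first correction thus has exponent $2\pi/\alpha$, which is one of the generators of $\calE$. For the regular pentagon it equals $10/3$.

\begin{proof}[Proof of Theorem \ref{th:curved}]
Take a solid torus whose cross-section at $s$ has a single corner, of angle $\alpha(s)$. Choose $\alpha$ to attain its maximum $\alpha_*$ at one point, nondegenerately. In each normal plane replace the sector by $\e Z_s$, where $Z_s$ is a smooth family of convex roundings agreeing with the sectors outside the unit disc. By Proposition \ref{pr:two} and Laplace's method,
\[
G(t,0)-G(t,\e)\asymp\e^{2\pi/\alpha_*}\,|\log\e|^{-1/2}.
\]
A polyhomogeneous function either vanishes to infinite order or has leading size $\e^\gamma|\log\e|^l$ with $l\in\NN$. So $G(t,\cdot)$ is not polyhomogeneous.
\end{proof}

Any extension of Theorem \ref{th:blowup} to iterated edge spaces must therefore restrict how the cross-sections vary along the strata. It is natural to expect that constancy of their spectra, with a connectedness hypothesis as above, is enough. We have not proved this, nor have we determined which of the higher exponents in $\calE$, and which logarithms, occur for a given polyhedron.

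\end{document}
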